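\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathcal F}
\newcommand{\Lipzero}{\operatorname{Lip}_0}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tc}{T^{\mathrm{col}}}
\newcommand{\Ts}{T^{\mathrm{sl}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
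\renewcommand{\ge}{\geqslant}

\title{A Lipschitz space between the line and the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the space of Lipschitz functions on the product of an
interval and the middle-third Cantor set is not isomorphic to
$\Lipzero(\R^2)$. By a theorem of Kania and K\k{a}kol it is not
isomorphic to $\Lipzero(\R)$ either. Planar sets therefore have a third
isomorphism type of Lipschitz space, which answers a question of Aliaga.
More generally, $\Lipzero(\R^2)$ has no complemented copy in
$\Lipzero(\R\times K)$ when $K$ is an ultrametric space or a snowflaked
Euclidean space. The obstruction is finite-dimensional and quantitative.
Consequently, a product $M$ of two subsets of the line satisfies
$\Lipzero(M)\cong\Lipzero(\R^2)$ if and only if it is not porous.
\end{abstract}
\maketitle

\section{Introduction}

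The Lipschitz space of every infinite subset of $\R$ is isomorphic to
$\ell_\infty$; this follows from Godard's description of the preduals
\cite{Godard}. The plane gives a second isomorphism type, by the work of
Kislyakov \cite{Kislyakov} and of Naor and Schechtman \cite{NS}. Candido,
C\'uth and Doucha \cite{CCD} showed that
$\Lipzero(\Z^2)\cong\Lipzero(\R^2)$, and Aliaga
\cite[Theorem~3.7]{Aliaga} proved that $\Lipzero(M)\cong\Lipzero(\R^2)$
for every non-porous $M\subset\R^2$. He asked whether every infinite
planar set has the Lipschitz space of the line or that of the plane
\cite[Question~3]{Aliaga}, and whether a porous set can have the Lipschitz
space of its ambient Euclidean space \cite[Question~4]{Aliaga}.

Let $I=[0,1]$ and let $\Delta$ be the middle-third Cantor set. Kania and
K\k{a}kol \cite[Theorem~1]{KK} used Kwapie\'n's property (K) to prove that
$\Lipzero(I\times K)\not\cong\ell_\infty$ for every uncountable compact
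metric space $K$. They left open whether
$\Lipzero(I\times\Delta)\cong\Lipzero(I^2)$, and pointed out that either
answer would settle one of Aliaga's questions \cite[Section~6]{KK}. We
show that the two spaces are not isomorphic.

Throughout, Banach spaces are real and $\cong$ stands for linear
isomorphism. Products of metric spaces carry the sum metric, except that
$\R^2$ is Euclidean.

\begin{maintheorem}\label{thm:third}
Let $K\subset\R$ be compact, uncountable and porous. Then
$\Lipzero(I\times K)$ is not isomorphic to the Lipschitz space of any
normed space. In particular, $\Lipzero(I\times\Delta)$ is isomorphic
neither to $\Lipzero(\R)$ nor to $\Lipzero(\R^2)$.
\end{maintheorem}

Thus \cite[Question~3]{Aliaga} has a negative answer. The theorem covers
compact planar sets of Hausdorff dimension arbitrarily close to two, as
well as the set of Assouad dimension one constructed in \cite{KK}.

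The properties recently studied for these spaces do not separate them
from the square. Both $\F(I\times K)$ and $\F(I^2)$ fail (K) \cite{KK},
and both have the Dunford--Pettis property \cite{Mason} and property
$(V^*)$ \cite{KoP}. Neither embeds into $L_1$ \cite{KK,NS}. We use instead
a sequence of finite-dimensional spaces.

\begin{maintheorem}\label{thm:local}
There are finite-dimensional spaces $E_p$, $p\ge2$, whose duals are
uniformly isomorphic to uniformly complemented subspaces of
$\Lipzero(\R^2)$ and have the following property. Let $K$ be an
ultrametric space, or $\R^d$ with the metric $|y-y'|^\alpha$, where
$0<\alpha<1$. If
\[
 U:E_p^*\to\Lipzero(\R\times K),\qquad
 V:\Lipzero(\R\times K)\to E_p^*
\]
are operators with $VU=\mathrm{Id}$, then $\norm U\norm V\ge c\sqrt p$.
The constant $c>0$ is absolute in the first case and depends only on $d$
and $\alpha$ in the second. Hence $\Lipzero(\R^2)$ is not isomorphic to a
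complemented subspace of $\Lipzero(\R\times K)$.
\end{maintheorem}

The second case includes Rickman's rug $\R\times(\R,|\cdot|^\alpha)$,
which is homeomorphic to the plane. For planar products we obtain the
converses of Aliaga's theorem above and of his theorem \cite{AliagaFree}
that $\F(\Z^2)$ is complemented in the free space of every non-porous
planar set.

\begin{maintheorem}\label{thm:products}
Let $M=M_1\times M_2$, where $M_1,M_2\subset\R$ are non-empty. The
following are equivalent:
\begin{enumerate}
\item $M$ is not porous in $\R^2$;
\item $\Lipzero(M)\cong\Lipzero(\R^2)$;
\item $\Lipzero(M)$ contains a complemented copy of $\Lipzero(\R^2)$;
\item $\F(M)$ contains a complemented copy of $\F(\Z^2)$.
\end{enumerate}
\end{maintheorem}

This answers \cite[Question~4]{Aliaga} for planar products. We do not
settle it for arbitrary porous sets.

The space $E_p$ is a quotient $X/Z$ of a vector-valued $\ell_1$-space, and
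its dual describes planar laminates in many directions. A factorisation
of its identity through $\F(\R\times K)$ produces a vector-valued cycle in
$\R\times K$ whose pairing with a certain operator $S$ on $X$ is close to
one. We show that every such pairing is small. Only the restriction of $S$
to $Z$ matters, so $S$ may be replaced by other extensions, which we call
gauges. A cycle in $\R\times K$ runs essentially in one direction, and the
derivatives in that direction form a martingale. Along any bounded
martingale in $X$ we find gauges which change rarely and have small
quadratic variation.

Testing a Sobolev embedding against cycles goes back to Kislyakov
\cite{Kislyakov} and underlies the $L_1$-distortion estimates in
\cite{NS,GO}. Martingales with linearly constrained increments were
studied by Janson \cite{Janson}. Lemma~\ref{lem:sobolev} is an elementary
relative of the martingale Sobolev embeddings of Ayoush, Stolyarov and
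Wojciechowski \cite{ASW}. The lamination construction is standard
\cite{Muller}, and the principle that a singular flow has only one
direction is that of Alberti's rank-one theorem \cite{Alberti}. The new
steps are Propositions~\ref{prop:gauge} and~\ref{prop:cycle}.

\section{Preliminaries}

We write $\Lipzero(M)$ for the Lipschitz functions on a pointed metric
space $M$ which vanish at the base point. Its predual $\F(M)$ is the
closed span of the evaluations $\delta_x$. A finitely supported
$\mu\in\F(M)$ can be written as $\sum_i s_i(\delta_{y_i}-\delta_{x_i})$
with $\sum_i|s_i|d(x_i,y_i)=\norm\mu$, using only points of its support
and the base point; see \cite{Weaver}.

A set $M\subset\R^k$ is \emph{porous} if there is $c>0$ such that every
ball, of any radius $r>0$, contains a ball of radius $cr$ disjoint from
$M$. If $M$ is a doubling subset of a metric space $M'$, then
$\Lipzero(M)$ is isomorphic to a complemented subspace of $\Lipzero(M')$.
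This follows from the extension theorem of Lee and Naor \cite{LN}; see
\cite[Proposition~1.8]{CCD}.

The notation $a\lesssim b$ means that $a\le Cb$ for an absolute constant
$C$, and $O(\cdot)$ is used in the same sense. We put $0/0=0$.

\begin{lemma}\label{lem:predual}
Let $E$ be a non-zero finite-dimensional space, and let
$U:E^*\to\Lipzero(M)$ and $V:\Lipzero(M)\to E^*$ satisfy
$VU=\mathrm{Id}$. Let $M_0\subset M$ be dense. Then there are operators
$A:\F(M)\to E$ and $B:E\to\operatorname{span}\{\delta_x:x\in M_0\}$ with
$AB=\mathrm{Id}$, $\norm A=1$ and $\norm B\le3\norm U\norm V$.
\end{lemma}

\begin{proof}
Rescale so that $\norm U=1$, and let $A$ be the restriction of $U^*$ to
$\F(M)$. Since $U^*V^*=\mathrm{Id}$, the principle of local reflexivity,
applied to $V^*E$ and $UE^*$, gives $B_0:E\to\F(M)$ with
$AB_0=\mathrm{Id}$ and $\norm{B_0}\le2\norm V$. Approximate $B_0$ by an
operator $B_1$ with values in the required span and put
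$B=B_1(AB_1)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:parts}
Let $u_0,\dots,u_k$ and $\phi_1,\dots,\phi_k$ belong to a Hilbert space.
Suppose that $\vartheta>0$, $\gamma_i\ge0$ and
$|u_j-u_i|\le\vartheta+\sum_{i<l\le j}\gamma_l$ for $i<j$. Then
\[
 \Bigl|\sum_{i=1}^k\langle\phi_i,u_i-u_{i-1}\rangle\Bigr|
 \le2\sum_{i=1}^k\gamma_i|\phi_i|
 +4\vartheta\Bigl(|\phi_1|+|\phi_k|+\sum_{i<k}|\phi_{i+1}-\phi_i|\Bigr).
\]
\end{lemma}

\begin{proof}
Put $s_i=\sum_{l\le i}\gamma_l$ and select a maximal set of indices whose
values $s_i$ are $\vartheta$-separated. On these values the map
$s_i\mapsto u_i$ is $2$-Lipschitz. Extend it piecewise affinely to a
$2$-Lipschitz map $f$ on $\R$. Maximality gives
$|u_i-f(s_i)|\le4\vartheta$ for all $i$. Estimate the increments of
$f(s_i)$ directly, and sum by parts for $u_i-f(s_i)$.
\end{proof}

A \emph{probability tree} is a finite rooted tree with a probability
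distribution on the children of each non-terminal node. We write $\hat R$
for the parent of $R$, $\Prob(R\mid R')$ for the probability of reaching
$R$ from an ancestor $R'$, and $\Prob(R)$ for the probability of reaching
it from the root. A \emph{martingale} is a function on the nodes whose
value at each non-terminal node is the mean of its values at the children.

\section{The test spaces}

Fix an integer $p\ge2$ and put
\[
 L=p^{11},\qquad N=p^3,\qquad n=LN,\qquad
 \varepsilon=L^{-1/2}=p^{-11/2}.
\]
Let $\Omega$ be the set of words of length $n$ in the six-letter alphabet
$\{+,-\}\times\{1,2,3\}$, and let $W$ be the set of words of length less
than $n$. We identify a word $\lambda$ with the set of its extensions in
$\Omega$. Its children are denoted by $\lambda_{si}$, and $i$ is called
the \emph{column} of the child.

Let $X=\ell_1(\Omega;\R^2)$. We regard $\rho\in X$ as a vector measure,
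with variation $|\rho|$. For $\lambda\in W$ put
\[
 \xi_\lambda=\Bigl(\cos\frac{\pi|\lambda|}L,\sin\frac{\pi|\lambda|}L\Bigr),
 \qquad
 D_\lambda\rho=\sum_{i=1}^3\bigl(\rho(\lambda_{+i})-\rho(\lambda_{-i})\bigr),
\]
and let $e_\lambda$ be $\xi_\lambda$ rotated through $\pi/2$. Let $Z$
consist of all $\rho\in X$ such that $\rho(\Omega)=0$ and
\begin{equation}\label{eq:Z}
 \xi_\lambda\cdot D_\lambda\rho=0,\qquad
 e_\lambda\cdot\rho(\lambda_{s1})=e_\lambda\cdot\rho(\lambda_{s2})
 =e_\lambda\cdot\rho(\lambda_{s3})
 \qquad(\lambda\in W,\ s=\pm).
\end{equation}
Define $E_p=X/Z$. We write $[\rho]$ for the class of $\rho$ and call
$\rho$ a \emph{lift} of $[\rho]$. Every element of $E_p$ has a lift of the
same norm.

\begin{lemma}\label{lem:laminate}
There are $U:E_p^*\to\Lipzero(\R^2)$ and $V:\Lipzero(\R^2)\to E_p^*$ with
$VU=\mathrm{Id}$ and $\norm U\norm V\le2$.
\end{lemma}

\begin{proof}
Refine the tree of words by inserting the nodes
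$\lambda_s=\bigcup_i\lambda_{si}$ between $\lambda$ and its children. Give
$\lambda$ the normal $\xi_\lambda$ and give $\lambda_s$ the normal
$e_\lambda$. For $u\in\ell_\infty(\Omega;\R^2)$ and a node $\kappa$ of the
refined tree, let $u(\kappa)$ be the average of $u$ over $\kappa$. The
space $E_p^*=Z^\perp$ is spanned by the functionals defining $Z$. It
therefore consists of those $u$ for which $u(\kappa')-u(\kappa)$ is
parallel to the normal of $\kappa$ whenever $\kappa'$ is a child of
$\kappa$.

Fix $0<\gamma<1/4$. We construct sets $O_\kappa$, independent of $u$, and
a function $Uu$. Start with the unit square $O_\Omega$ and the linear
function with gradient $u(\Omega)$. Suppose that $O_\kappa$ is a finite
disjoint union of open rectangles on which the current function has
gradient $u(\kappa)$. Fill all but a proportion $\gamma$ of $O_\kappa$
with finitely many disjoint rectangles having a side of length $h$
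parallel to the normal of $\kappa$ and a side of length $h/\gamma^2$. Cut
each rectangle lengthwise into equal strips, one for each child $\kappa'$.
In coordinates $(t,s)\in[0,h]\times[0,h/\gamma^2]$ add the function
\[
 \varphi(t)\chi(s),\qquad
 \chi(s)=\min\{1,\ \gamma s/h,\ \gamma^{-1}-\gamma s/h\}.
\]
Here $\varphi(0)=0$, and on the strip of $\kappa'$ the slope of $\varphi$
is the normal component of $u(\kappa')-u(\kappa)$. Thus $\varphi(h)=0$,
and the added function vanishes on the boundary. Let $O_{\kappa'}$ be the
union of the open parts of the strips of $\kappa'$ on which $\chi=1$.
There the new gradient is $u(\kappa')$. On the rest of the rectangle it is
within $2\gamma\norm u$ of a convex combination of $u(\kappa)$ and
$u(\kappa')$, and it is not changed again. After subtracting a constant we
obtain a linear map $U$ with $\norm U\le1+2\gamma$.

For $f\in\Lipzero(\R^2)$ of norm one, let $f_\kappa$ be the average of
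$\nabla f$ over $O_\kappa$. The sets $O_{\kappa'}$ have equal measure and
fill all but a proportion $3\gamma$ of $O_\kappa$. Hence $f_\kappa$ is
within $6\gamma$ of the mean of the $f_{\kappa'}$. Integrating
$\partial_sf$ along the strips shows that the $s$-components of two
vectors $f_{\kappa'}$ differ by at most $4\gamma^2$. Therefore
$V_0f=(f_\omega)_{\omega\in\Omega}$ is within $C_p\gamma$ of $Z^\perp$,
where $C_p$ depends only on $p$. Moreover, $\norm{V_0}\le1$ and $V_0Uu=u$.
Compose $V_0$ with a fixed projection onto $Z^\perp$ and take $\gamma$
small.
\end{proof}

For $0\le b<N$, let $W_b$ be the set of words with
$bL\le|\lambda|<(b+1)L$; we call it the $b$th \emph{generation}. On $\R^W$
put
\[
 \langle u,v\rangle_b=\frac1L\sum_{\lambda\in W_b}u_\lambda v_\lambda,
 \qquad
 \langle u,v\rangle=\frac1N\sum_b\langle u,v\rangle_b,
 \qquad
 \norm u_*=\max_b|u|_b,
\]
where $|u|_b^2=\langle u,u\rangle_b$. Define
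\[
 S:X\to\R^W,\qquad (S\rho)_\lambda=e_\lambda\cdot D_\lambda\rho .
\]
Words of equal length are disjoint, so $\norm{S\rho}_*\le\norm\rho$.

\begin{definition}
A \emph{gauge} at $\lambda\in W$ is a pair $(T_\lambda,q_\lambda)$,
consisting of a functional and a seminorm on $X$, of one of two kinds.
The \emph{column gauge} omitting $j\in\{1,2,3\}$ is
\[
 T_\lambda\rho=\frac32\sum_{i\ne j}
 e_\lambda\cdot\bigl(\rho(\lambda_{+i})-\rho(\lambda_{-i})\bigr),
 \qquad
 q_\lambda(\rho)^2=\sum_{s=\pm}\sum_{i\ne j}|\rho(\lambda_{si})|^2 .
\]
The \emph{slope gauge} of a vector $w\in\R^2$ with $w\cdot e_\lambda=1$
and $|w|\le p$ is
\[
 T_\lambda\rho=w\cdot D_\lambda\rho,\qquad
 q_\lambda(\rho)=|T_\lambda\rho|.
\]
A \emph{$b$-gauge} $(T,q)$ is a choice of a gauge at every
$\lambda\in W_b$. We put $T\rho=(T_\lambda\rho)_{\lambda\in W_b}$ and
$q(\rho)^2=L^{-1}\sum_{\lambda\in W_b}q_\lambda(\rho)^2$, and split
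$T=\Tc+\Ts$ according to the kind of each coordinate.
\end{definition}

By \eqref{eq:Z}, every $b$-gauge agrees on $Z$ with the $W_b$-coordinates
of $S$. Also,
\begin{equation}\label{eq:trivial}
 |T\rho|_b\lesssim q(\rho),\qquad |\Ts\rho|_b\le p\norm\rho .
\end{equation}

\begin{lemma}\label{lem:sobolev}
For every $b$-gauge and all $\rho,\rho'\in X$ with $[\rho]=[\rho']$,
\begin{equation}\label{eq:column}
 |\Tc\rho|_b\lesssim\varepsilon\norm\rho+q(\rho').
\end{equation}
In particular,
\begin{equation}\label{eq:sobolev}
 \norm{S\zeta}_*\lesssim\varepsilon\norm\zeta\qquad(\zeta\in Z).
\end{equation}
\end{lemma}

\begin{proof}
Let $m_1\ge\dots\ge m_6$ be the $|\rho|$-masses of the children of
$\lambda$, and put $l_\lambda=m_2+\dots+m_6$. Since $l_\lambda\le5m_1$,
\[
 \tfrac25l_\lambda^2\le2m_1l_\lambda\le|\rho|(\lambda)^2-\sum_im_i^2 .
\]
The right-hand side telescopes, so
$\sum_{\lambda\in W}l_\lambda^2\le\frac52\norm\rho^2$.

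Suppose that the gauge at $\lambda$ uses the columns $i$ and $i'$. For
each $s$, at least one of $\lambda_{si}$ and $\lambda_{si'}$ differs from
the child of mass $m_1$. Hence
\[
 |T_\lambda\rho|\le3l_\lambda+\frac32\sum_{s=\pm}
 \bigl|e_\lambda\cdot(\rho(\lambda_{si})-\rho(\lambda_{si'}))\bigr|.
\]
By \eqref{eq:Z}, the last sum is unchanged when $\rho$ is replaced by
$\rho'$, so it is $O(q_\lambda(\rho'))$. Summing squares gives
\eqref{eq:column}. For \eqref{eq:sobolev}, use column gauges everywhere
and take $\rho'=0$.
\end{proof}

\section{Gauges along a martingale}

\begin{proposition}\label{prop:gauge}
Let $(\mu_R)$ be a martingale on a probability tree with values in the
unit ball of $X$. For each $b$, one can assign a $b$-gauge
$(T_{R,b},q_{R,b})$ to every node $R$ and choose a set $\mathcal S_b$ of
nodes containing the root, so that every node outside $\mathcal S_b$ has
the same $b$-gauge as its parent and
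\begin{gather}
 \sum_{R\in\mathcal S_b}\Prob(R)\le3p,\label{eq:switch}\\
 \frac1N\sum_b\sum_{R\notin\mathcal S_b}
 \Prob(R)\,q_{R,b}(\mu_R-\mu_{\hat R})^2\lesssim\frac1p,\label{eq:qv}\\
 \frac1N\sum_b|\Ts_{R,b}\rho|_b^2\le\frac{\norm\rho^2}p
 \qquad\text{for all $R$ and all $\rho\in X$}.\label{eq:slope}
\end{gather}
\end{proposition}

\begin{proof}
At each leaf choose a probability measure $\nu_R\ge|\mu_R|$ on $\Omega$,
and extend $\nu$ to a martingale. Then $|\mu_R|\le\nu_R$ at all nodes. Let
$\mu_t$ and $\nu_t$ be the values after $t$ steps of the random descent
from the root, which stays at the leaf that it reaches. Let
$(\mathcal A_t)_{t\le\infty}$ be its filtration. Given the leaf, choose
$y\in\Omega$ with law $\nu_\infty$ and put
$a=\mu_\infty(y)/\nu_\infty(y)$. Then $|a|\le1$ and
\[
 \mu_t(\lambda)=\E[a\one_{y\in\lambda}\mid\mathcal A_t],\qquad
 \nu_t(\lambda)=\Prob(y\in\lambda\mid\mathcal A_t).
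\]

For every word $\lambda$ define
\[
 \tau_\lambda=\inf\{t:\nu_t(\lambda)\ge1/p\},\qquad
 a_\lambda=\mu_{\tau_\lambda}(\lambda)/\nu_{\tau_\lambda}(\lambda).
\]
These stopping times, which may be infinite, increase when $\lambda$ is
extended. Optional stopping gives
\begin{equation}\label{eq:marks}
 \sum_{|\lambda|=k}\Prob(\tau_\lambda<\infty)\le p\qquad(0\le k\le n).
\end{equation}
For $0\le b\le N$, let $a^{(b)}=a_\lambda$, where $\lambda$ is the prefix
of $y$ of length $bL$. This is the conditional expectation of $a$ with
respect to the $\sigma$-algebra generated by the events
$\{y\in\lambda\}\cap F$, where $|\lambda|=bL$ and
$F\in\mathcal A_{\tau_\lambda}$. These $\sigma$-algebras increase with
$b$, and hence
\begin{equation}\label{eq:direction}
 \sum_{b<N}\E|a^{(b+1)}-a^{(b)}|^2\le1.
\end{equation}

We now define the gauges. Let $\lambda\in W_b$, and let $\lambda^\circ$ be
its prefix of length $bL$. Call its extensions of length $(b+1)L$ its
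\emph{ends}. Let $\theta_\lambda$ be the minimum of $\tau_{\lambda'}$ over
the ends $\lambda'$, and let $\lambda^\dagger$ be the lexicographically
first end attaining it. The gauge at $\lambda$ passes through three
phases.
\begin{enumerate}
\item If $t<\tau_{\lambda^\circ}$, use the column gauge omitting column $1$.
\item If $\tau_{\lambda^\circ}\le t<\theta_\lambda$, use a slope gauge
$w_\lambda$. When
$|\xi_\lambda\cdot a_{\lambda^\circ}|>|a_{\lambda^\circ}|/p$, let
$w_\lambda$ be the vector orthogonal to $a_{\lambda^\circ}$ with
$w_\lambda\cdot e_\lambda=1$; its length is at most $p$. Otherwise let
$w_\lambda=e_\lambda$.
\item If $t\ge\theta_\lambda$, use the column gauge omitting the column of
the child of $\lambda$ that contains $\lambda^\dagger$.
\end{enumerate}
The gauge at time $t$ is determined by the node reached at that time. Let
$\mathcal S_b$ consist of the root and the nodes at which $t=\tau_\lambda$
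for some $\lambda$ of length $bL$ or $(b+1)L$. Then \eqref{eq:switch}
follows from \eqref{eq:marks}.

If $\lambda$ is in phase (2), then all its extensions in later generations
are in phase (1). Thus each $\omega\in\Omega$ has at most $L$ prefixes
with a slope gauge. The left-hand side of \eqref{eq:slope} is therefore at
most
\[
 \frac{p^2}n\,\norm\rho\sum_{\lambda\text{ in phase (2)}}|\rho|(\lambda)
 \le\frac{p^2L}n\norm\rho^2=\frac{\norm\rho^2}p .
\]

It remains to prove \eqref{eq:qv}. Its left-hand side is $1/n$ times the
sum, over $b$ and $\lambda\in W_b$, of the expected sum of
$q_\lambda(\mu_t-\mu_{t-1})^2$ over the steps which do not arrive in
$\mathcal S_b$. We treat the three phases separately.

\emph{Phase} (1). Let $\Theta(v)=|v|^2$ for $|v|\le1/p$, and
$\Theta(v)=2|v|/p-1/p^2$ otherwise. This is a convex $C^1$ function on
$\R^2$. For a child $\lambda'$ of $\lambda$, the martingale
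$v_t=\mu_t(\lambda')$ satisfies $|v_t|<1/p$ while
$t<\tau_{\lambda^\circ}$. The non-negative quantity
\[
 \Theta(v_t)-\Theta(v_{t-1})-\nabla\Theta(v_{t-1})\cdot(v_t-v_{t-1})
\]
then equals $|v_t-v_{t-1}|^2$. Hence
\[
 \E\sum_{t<\tau_{\lambda^\circ}}|v_t-v_{t-1}|^2\le\E\Theta(v_\infty)
 \le2\nu_0(\lambda')/p .
\]
Summing over all words shows that this phase contributes at most $2/p$.

\emph{Phase} (2). The relevant steps satisfy
$\tau_{\lambda^\circ}<t<\theta_\lambda$. Put $w_\lambda=0$ if
$\tau_{\lambda^\circ}=\infty$. From time $\tau_{\lambda^\circ}$ onwards,
$w_\lambda\cdot D_\lambda\mu_t$ is a martingale. The expected sum of its
squared increments over these steps is thus at most
$\E(w_\lambda\cdot D_\lambda\mu_{\theta_\lambda})^2$. Every end $\lambda'$
has $\tau_{\lambda'}\ge\theta_\lambda$, so
\[
 \mu_{\theta_\lambda}(\lambda')
 =\E[a_{\lambda'}\one_{y\in\lambda'}\mid\mathcal A_{\theta_\lambda}].
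\]
Since $D_\lambda\mu_{\theta_\lambda}$ is a signed sum of these vectors,
Jensen's inequality gives
\[
 \E(w_\lambda\cdot D_\lambda\mu_{\theta_\lambda})^2
 \le\E\bigl[\one_{y\in\lambda}(w_\lambda\cdot a^{(b+1)})^2\bigr].
\]
Consider the $L$ prefixes $\lambda$ of $y$ in $W_b$. For each of them
$a_{\lambda^\circ}=a^{(b)}$. If $w_\lambda\cdot a^{(b)}=0$, the integrand
is at most $p^2|a^{(b+1)}-a^{(b)}|^2$. Otherwise $w_\lambda=e_\lambda$,
the integrand is at most $1$, and
$|\xi_\lambda\cdot a^{(b)}|\le|a^{(b)}|/p$ with $a^{(b)}\ne0$. The last
condition confines the angle of $\xi_\lambda$ modulo $\pi$ to an interval
of length at most $\pi/p$, so it holds for at most $L/p+1$ of the
prefixes. By \eqref{eq:direction}, this phase contributes at most
$p^2/N+1/p+1/L\le3/p$.

\emph{Phase} (3). Fix a word $\lambda'$ of length $(b+1)L$. The words
$\lambda\in W_b$ with $\lambda^\dagger=\lambda'$ are prefixes of
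$\lambda'$, and their relevant steps satisfy $t>\tau_{\lambda'}$. Their
seminorms involve only children $\kappa$ of prefixes of $\lambda'$ that do
not contain $\lambda'$. These sets $\kappa$ are pairwise disjoint, whence
\[
 \sum_\kappa\E\sum_{t>\tau_{\lambda'}}
 |\mu_t(\kappa)-\mu_{t-1}(\kappa)|^2
 \le\E\Bigl[\one_{\tau_{\lambda'}<\infty}
 \sum_\kappa|\mu_\infty(\kappa)|^2\Bigr]
 \le\Prob(\tau_{\lambda'}<\infty).
\]
By \eqref{eq:marks}, this phase contributes at most $Np/n=p/L\le1/p$.
\end{proof}

\section{Cycles in the product}

This section is devoted to the following estimate.

\begin{proposition}\label{prop:cycle}
Let $K$ be an ultrametric space and let $g:\R\times K\to E_p$ be
$1$-Lipschitz. Let $P_i=(x_i,t_i)$ and $P_i'=(x_i',t_i')$ be finitely many
points whose first coordinates are dyadic rationals. Suppose that
$u_i\in\R^W$ and $\rho_i\in X$ satisfy
\[
 \sum_iu_i\otimes(\delta_{P_i'}-\delta_{P_i})=0,\qquad
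 [\rho_i]=g(P_i')-g(P_i),\qquad\norm{\rho_i}\le d(P_i,P_i').
\]
Then
\[
 \Bigl|\sum_i\langle u_i,S\rho_i\rangle\Bigr|
 \lesssim p^{-1/2}\sum_i\norm{u_i}_*\,d(P_i,P_i').
\]
\end{proposition}

We may assume that the last sum equals one. After a translation, a dyadic
rescaling and the removal of unused points, $x_i,x_i'\in[0,1]$ and $K$ is
finite, with diameter at most one. Choose $r\ge1$ so that all $x_i,x_i'$
belong to $\Gamma=[0,1]\cap2^{-r}\Z$ and all non-zero distances in $K$
exceed $2^{-r}$.

The closed balls of $K$ with radii $1,1/2,\dots,2^{-r}$ form a tree, in
which balls of different radii count as different nodes. Write
$\ell_\sigma$ for the radius of $\sigma$ and $\hat\sigma$ for its parent.
The root is $K$, the leaves are the singletons, and
\begin{equation}\label{eq:tree}
 \sum_\sigma\ell_\sigma|\one_\sigma(t)-\one_\sigma(t')|\le4d(t,t')
 \qquad(t,t'\in K).
\end{equation}
Define the \emph{flux} through $\sigma$ by
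\[
 \psi_\sigma=\sum_{i:\,t_i\in\sigma}
 u_i\bigl(\one_{[x_i,\infty)}-\one_{[x_i',\infty)}\bigr).
\]
It vanishes outside $[0,1)$ and is the sum of the fluxes through the
children of $\sigma$. By the first hypothesis of the proposition, its jump
at $x$ is
\begin{equation}\label{eq:jump}
 \sum_{i:\,x_i'=x}u_i\bigl(\one_\sigma(t_i')-\one_\sigma(t_i)\bigr).
\end{equation}
Thus the flux through the root is zero. With variations of $\R^W$-valued
functions measured in $\norm\cdot_*$, \eqref{eq:tree} gives
\begin{equation}\label{eq:flux}
 \sum_{\sigma\text{ leaf}}\int\norm{\psi_\sigma}_*\le1,\qquad
 \sum_\sigma\ell_\sigma\Var\psi_\sigma\le4 .
\end{equation}
The second inequality, in which all scales are summed, is the feature of
$\R\times K$ that fails in the plane.

For $\sigma$ other than the root and $x\in\ell_\sigma\Z$, put
\[
 c_\sigma(x)=\norm{\psi_\sigma(x)}_*,\qquad
 \pi_\sigma(x)=\frac{c_\sigma(x)}{\sum_{\sigma'}c_{\sigma'}(x)},\qquad
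 \phi_\sigma(x)=\psi_\sigma(x)-\pi_\sigma(x)\psi_{\hat\sigma}(x),
\]
where $\sigma'$ ranges over the children of $\hat\sigma$. If the
denominator vanishes, give these children equal weights. Extend the three
functions to be constant on $[x,x+\ell_\sigma)$.

A \emph{cell} is a pair $R=(J,\sigma)$, where $J=[x,x')\subset[0,1)$ is a
dyadic interval of length at least $2^{-r}$ and either $|J|=\ell_\sigma$
(a \emph{square}) or $|J|=\ell_\sigma/2$ (a \emph{half-square}). Put
$|R|=|J|$ and $\psi_R=\psi_\sigma(x)$. For a square, let $c_R,\pi_R,\phi_R$
be the values of $c_\sigma,\pi_\sigma,\phi_\sigma$ at $x$, with $c_R=0$
and $\phi_R=0$ for the square $([0,1),K)$. For a half-square
$Q=(J,\sigma)$, put
\[
 c_Q=\sum_{\sigma'}c_{\sigma'}(x),\qquad
 \eta_Q=\frac12\sum_{\sigma'}|\pi_{\sigma'}(x')-\pi_{\sigma'}(x)|\in[0,1],
\]
where $\sigma'$ ranges over the children of $\sigma$. The \emph{mass} of a
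cell is $m(R)=|R|c_R$. Note that $\norm{\psi_R}_*\le c_R$ for all cells
and $\norm{\phi_R}_*\le2c_R$ for squares.

We arrange the cells in a probability tree with root $([0,1),K)$. The
squares of length $2^{-r}$ are leaves. Every other square has its two
halves as children, each with probability $1/2$. A half-square
$Q=(J,\sigma)$ has as children the squares $R=(J,\sigma')$, where
$\sigma'$ is a child of $\sigma$, with probabilities $(1-\eta_Q)\pi_R$. It
also has an auxiliary leaf $Q^\dagger$ as a child, with probability
$\eta_Q$. The auxiliary leaves are not cells. For a cell other than the
root, define
\[
 \beta(R)=\bigl(m(R)-\Prob(R\mid\hat R)\,m(\hat R)\bigr)_+ .
\]

\begin{lemma}\label{lem:sums}
Each of the sums
\[
 \sum_Q\eta_Qm(Q),\qquad
 \sum_\sigma\ell_\sigma(\Var c_\sigma+\Var\phi_\sigma),\qquad
 \sum_R\beta(R),\qquad
 \sum_{R\text{ square}}\frac{|R|\,|\phi_R|_b^2}{c_R}
\]
is bounded by an absolute constant, for every $b$.
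\end{lemma}

\begin{proof}
Suppose that $c_i=c\pi_i$ and $c_i'=c'\pi_i'$, where $c,c'\ge0$ and
$\pi,\pi'$ are probability vectors. Then
$c\sum_i|\pi_i-\pi_i'|\le2\sum_i|c_i-c_i'|$. Apply this to the children of
a ball at two consecutive points of their grid. Together with
\eqref{eq:flux}, it bounds the first sum. It also bounds the second, since
for $\norm\psi_*\le c$ we have
\[
 \sum_i\norm{\pi_i\psi-\pi_i'\psi'}_*
 \le\norm{\psi-\psi'}_*+c\sum_i|\pi_i-\pi_i'|.
\]

For a half-square $Q$, put
\[
 s(Q)=|Q|\,\norm{\psi_Q-\psi_{\hat Q}}_*,\qquad
 d(Q)=m(Q)-\tfrac12m(\hat Q)=|Q|(c_Q-c_{\hat Q}).
\]
We have $\sum_Qs(Q)\le4$ by \eqref{eq:flux}, and $d(Q)\ge-s(Q)$. The mass
of $Q$ is the total mass of its square children. Hence $\sum_Qd(Q)$
telescopes to the total mass of the squares of length $2^{-r}$, which is
at most one. It follows that $\sum_Q|d(Q)|\le9$. Now $\beta(Q)=d(Q)_+$,
and $\beta(R)=\eta_Qm(R)$ for a square child $R$ of $Q$. This bounds the
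third sum.

Finally, put $e(R)=|R|\,|\psi_R|_b^2/c_R\le m(R)$. Summing over the square
children $R$ of $Q$ and expanding the squares gives
\[
 \sum_R\frac{|R|\,|\phi_R|_b^2}{c_R}=\sum_Re(R)-e(Q).
\]
On the cone $|v|_b\le c$, the function $|v|_b^2/c$ is $2$-Lipschitz in $v$
and $1$-Lipschitz in $c$. Thus
$|e(Q)-\frac12e(\hat Q)|\le2s(Q)+|d(Q)|$, and the fourth sum is bounded by
telescoping once more.
\end{proof}

\begin{lemma}\label{lem:represent}
There are a martingale $(\mu_R)$ in $X$ with $\norm{\mu_R}\le4$, and
functions $h_\sigma:\Gamma\to X$ with
$\norm{h_\sigma(x)}\lesssim\ell_\sigma$, such that for every non-root
square $R=([x,x'),\sigma)$ the vector
\[
 \kappa_R=|R|(\mu_R-\mu_{\hat R})-\bigl(h_\sigma(x')-h_\sigma(x)\bigr)
\]
belongs to $Z$, and
\[
 \sum_i\langle u_i,S\rho_i\rangle
 =\sum_R\langle\phi_R,S\kappa_R\rangle+O(\varepsilon).
\]
The last sum extends over all non-root squares.
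\end{lemma}

\begin{proof}
For a leaf $\sigma=\{t\}$, put $g_\sigma(x)=g(x,t)$. For the other balls
define recursively
$g_\sigma(x)=\sum_{\sigma'}\pi_{\sigma'}(x)g_{\sigma'}(x)$, summing over
the children. Then $g_\sigma(x)$ is a convex combination of the points
$g(x,t)$ with $t\in\sigma$. Hence
\[
 \norm{g_\sigma(x)-g_\sigma(x')}\le|x-x'|+\ell_\sigma,\qquad
 \norm{g_\sigma(x)-g_{\hat\sigma}(x)}\le2\ell_\sigma .
\]
For a cell $R=([x,x'),\sigma)$, let
$v_R=(g_\sigma(x')-g_\sigma(x))/|R|$. For squares $\norm{v_R}\le2$, and
$v_R$ is the mean of its values on the two halves, when these are cells.
For a half-square $Q=([x,x'),\sigma)$ with square children $R$,
\[
 v_Q-\sum_R\pi_Rv_R=\frac1{|Q|}\sum_{\sigma'}
 \bigl(\pi_{\sigma'}(x')-\pi_{\sigma'}(x)\bigr)g_{\sigma'}(x'),
\]
which has norm at most $2\eta_Q$. We can therefore choose $v_{Q^\dagger}$
of norm at most $4$ so that $v$ is a martingale. Choose lifts of the same
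norm at the leaves and extend them to a martingale $\mu$. Then
$[\mu_R]=v_R$ at every node.

Choose $G_\sigma:\Gamma\to X$ lifting $g_\sigma$, with increment
$|R|\mu_R$ across each cell $R=(J,\sigma)$. This is consistent because a
square has the mean value of its halves. At points of $\Gamma$ which are
not endpoints of these cells, choose a lift within $2\ell_\sigma$ of the
value at the preceding endpoint. The oscillation of $G_\sigma$ on an
interval of length $\ell_\sigma$ is then $O(\ell_\sigma)$.

For $\sigma$ other than the root, choose a lift $h_\sigma(x)$ of
$g_\sigma(x)-g_{\hat\sigma}(x)$ of norm at most $2\ell_\sigma$. The
$\pi(x)$-weighted mean of these lifts over the children of a ball lies in
$Z$. Subtracting it, we may assume that
\begin{equation}\label{eq:centre}
 \sum_{\sigma'}\pi_{\sigma'}(x)h_{\sigma'}(x)=0
\end{equation}
for every family of siblings. Put
$k_\sigma=G_\sigma-G_{\hat\sigma}-h_\sigma$. This function takes values in
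$Z$, has oscillation $O(\ell_\sigma)$ on intervals of length
$\ell_\sigma$, and has increment $\kappa_R$ across a square
$R=(J,\sigma)$.

The vector
\[
 \rho_i'=G_{\{t_i\}}(x_i')-G_{\{t_i\}}(x_i)
 +\sum_{\sigma\text{ non-root}}
 \bigl(\one_\sigma(t_i')-\one_\sigma(t_i)\bigr)h_\sigma(x_i')
\]
is a lift of $g(P_i')-g(P_i)$. By \eqref{eq:tree}, its norm is
$O(d(P_i,P_i'))$. By \eqref{eq:sobolev}, replacing every $\rho_i$ by
$\rho_i'$ changes $\sum_i\langle u_i,S\rho_i\rangle$ by $O(\varepsilon)$.
Write
\[
 \int\langle\psi,dF\rangle=\sum_{x\in\Gamma\setminus\{1\}}
 \langle\psi(x),F(x+2^{-r})-F(x)\rangle .
\]
Formula \eqref{eq:jump} and summation by parts give
\begin{align*}
 \sum_i\langle u_i,S\rho_i'\rangle
 &=\sum_{\sigma\text{ leaf}}\int\langle\psi_\sigma,d(SG_\sigma)\rangle
 -\sum_{\sigma\text{ non-root}}\int\langle\psi_\sigma,d(Sh_\sigma)\rangle\\
 &=\sum_{\sigma\text{ non-root}}\int\langle\psi_\sigma,d(Sk_\sigma)\rangle .
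\end{align*}
The second equality holds because the flux is additive and vanishes at the
root.

On a square $R=([x,x'),\sigma)$, replace $\psi_\sigma$ by the constant
$\psi_R$. The error is the sum, over $y\in(x,x')$, of the pairings of the
jump of $\psi_\sigma$ at $y$ with $S(k_\sigma(x')-k_\sigma(y))$. By
\eqref{eq:sobolev} and \eqref{eq:flux}, the total error is
$O(\varepsilon)$. We are left with
$\sum_R\langle\psi_R,S\kappa_R\rangle$.

Finally, let $R$ range over the square children of a half-square $Q$ with
interval $[x,x')$. By the martingale property and \eqref{eq:centre} at $x$
and $x'$,
\[
 \sum_R\pi_R\kappa_R
 =|Q|\eta_Q\Bigl(\sum_R\pi_R\mu_R-\mu_{Q^\dagger}\Bigr)
 +\sum_{\sigma'}\bigl(\pi_{\sigma'}(x')-\pi_{\sigma'}(x)\bigr)h_{\sigma'}(x').
\]
This element of $Z$ has norm $O(\eta_Q|Q|)$. Hence replacing $\psi_R$ by
$\phi_R=\psi_R-\pi_R\psi_Q$ costs
$O(\varepsilon\sum_Q\eta_Qm(Q))=O(\varepsilon)$.
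\end{proof}

The masses of the cells need not be proportional to their probabilities.
We deal with this by the usual construction of principal cells. The root
is principal. Inductively, a cell $R$ is principal if
\[
 m(R)>2\,\Prob(R\mid A)\,m(A),
\]
where $A$ is its nearest principal strict ancestor. Iterating the
definition of $\beta$ from $A$ to a principal cell $R$ gives
\[
 m(R)\le2\sum_{R'}\Prob(R\mid R')\beta(R'),
\]
where $R'$ runs along the path from $A$ to $R$, excluding $A$. For a fixed
$R'$, the principal cells $R$ in whose sums it occurs form an antichain
below $R'$, so their conditional probabilities add up to at most one. By
Lemma~\ref{lem:sums}, the total mass of the principal cells is $O(1)$.

Apply Proposition~\ref{prop:gauge} to $\mu/4$ on the subtree rooted at
each principal cell $A$. Use the resulting gauges on $A$ and on the
non-principal cells whose nearest principal ancestor is $A$. Let
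$\mathcal S_b$ now denote the set of cells belonging to the corresponding
exceptional sets; it contains all principal cells. Each cell $R$ attached
to $A$ satisfies $m(R)\le2\Prob(R\mid A)m(A)$. Therefore
\begin{equation}\label{eq:global}
 \sum_{R\in\mathcal S_b}m(R)\lesssim p,\qquad
 \frac1N\sum_b\mathcal Q_b\lesssim\frac1p,\qquad\text{where }
 \mathcal Q_b=\sum_{R\notin\mathcal S_b}
 m(R)\,q_{R,b}(\mu_R-\mu_{\hat R})^2,
\end{equation}
and \eqref{eq:slope} holds at every cell.

Fix $b$. Let $R^*$ be the nearest ancestor of $R$ in $\mathcal S_b$,
allowing $R^*=R$. A \emph{run} is a maximal sequence of consecutive
non-root squares having the same ball $\sigma$ and the same $R^*$. The
$b$-gauge is constant along a run, and a square in $\mathcal S_b$ forms a
run by itself. For a run $\mathcal I$, put
$m(\mathcal I)=\max_{R\in\mathcal I}m(R)$.

\begin{lemma}\label{lem:runs}
For every $b$, we have $\sum_{\mathcal I}m(\mathcal I)\lesssim p$.
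\end{lemma}

\begin{proof}
Consider the cells $R$ whose interval has the same left endpoint as that
of $R^*$. Let $\Sigma$ and $\Sigma'$ be the total masses of the squares
and of the half-squares among them. If such a cell is not in
$\mathcal S_b$, its parent is again such a cell. If it is moreover a
half-square, it is the left half of its parent. The definition of $\beta$,
Lemma~\ref{lem:sums} and \eqref{eq:global} give
\[
 \Sigma\le\Sigma'+O(p),\qquad\Sigma'\le\tfrac12\Sigma+O(p).
\]
Thus $\Sigma\lesssim p$. The same holds for right endpoints. Call a square
\emph{extreme} if it is counted in either case.

Let $R=([x,x'),\sigma)$ be the first square of a run. If $x=0$, then $R$
is extreme. Otherwise let $R_-$ be the preceding square with the same
ball. If $x$ were interior to the intervals of both $R^*$ and $R_-^*$,
each of these two cells would be an ancestor of both $R$ and $R_-$. They
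would then coincide, contrary to the maximality of the run. Hence $R$ or
$R_-$ is extreme.

It follows that $m(\mathcal I)$ is at most the mass of this extreme square
plus $\ell_\sigma$ times the variation of $c_\sigma$ on the run, including
its jump at $x$. Each extreme square is used at most twice and each jump
at most once. Lemma~\ref{lem:sums} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Fix $b$ and a run $\mathcal I$ with ball $\sigma$ and $b$-gauge $(T,q)$.
Put
\[
 \ell=\ell_\sigma,\qquad\Lambda=p^4,\qquad
 \mathcal D(\mathcal I)=\sum_{R\in\mathcal I}\ell\,|\phi_R|_b^2/c_R .
\]
Since $\kappa_R\in Z$ and $\norm{\kappa_R}\lesssim\ell$,
\eqref{eq:sobolev} gives
\[
 |\langle\phi_R,S\kappa_R\rangle_b|\lesssim\varepsilon\,m(R).
\]
If the run has at most $2\Lambda$ squares, use this bound for all of them.
Otherwise choose a square minimising $|\phi_R|_b$ among the first
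$\Lambda$, and another among the last $\Lambda$. Keep these two squares
and those between them, and use the bound for the rest. In either case,
the discarded squares contribute $O(\varepsilon\Lambda m(\mathcal I))$.

Let $R_1,\dots,R_k$ be the squares kept, with successive endpoints
$y_0,\dots,y_k$. None of them is in $\mathcal S_b$. Write
\[
 \phi_i=\phi_{R_i},\qquad h_i=h_\sigma(y_i),\qquad
 \delta\mu_i=\mu_{R_i}-\mu_{\hat R_i},\qquad q_i=q(\delta\mu_i).
\]
By the choice of $R_1$ and $R_k$,
\begin{equation}\label{eq:ends}
 \ell\bigl(|\phi_1|_b+|\phi_k|_b\bigr)
 \le2\bigl(m(\mathcal I)\,\mathcal D(\mathcal I)/\Lambda\bigr)^{1/2}.
\end{equation}
As $T$ agrees with $S$ on $Z$,
\[
 \sum_i\langle\phi_i,S\kappa_{R_i}\rangle_b
 =\ell\sum_i\langle\phi_i,T\delta\mu_i\rangle_b
 -\sum_i\langle\phi_i,\Tc(h_i-h_{i-1})\rangle_b
 -\sum_i\langle\phi_i,\Ts(h_i-h_{i-1})\rangle_b .
\]
By \eqref{eq:trivial}, the first term is $O(\ell\sum_i|\phi_i|_bq_i)$.
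For the second, observe that $h_j-h_i$ and
$\ell\sum_{i<l\le j}\delta\mu_l$ have the same class in $E_p$, and that
$\norm{h_j-h_i}\lesssim\ell$. Thus \eqref{eq:column} yields
\[
 |\Tc h_j-\Tc h_i|_b\lesssim\varepsilon\ell+\ell\sum_{i<l\le j}q_l .
\]
By Lemma~\ref{lem:parts}, the second term is at most a constant times
\[
 \ell\sum_i|\phi_i|_bq_i
 +\varepsilon\ell\Bigl(|\phi_1|_b+|\phi_k|_b
 +\sum_{i<k}\norm{\phi_{i+1}-\phi_i}_*\Bigr).
\]
By summation by parts and \eqref{eq:trivial}, the third term is at most a
constant times
\[
 p\ell\bigl(|\phi_1|_b+|\phi_k|_b\bigr)
 +\sum_{i<k}\norm{\phi_{i+1}-\phi_i}_*\,|\Ts h_i|_b .
\]

Now sum over all runs. Lemma~\ref{lem:sums} gives
$\sum_{\mathcal I}\mathcal D(\mathcal I)\lesssim1$. By Cauchy--Schwarz,
the terms $\ell|\phi_i|_bq_i$ therefore add up to
$O(\mathcal Q_b^{1/2})$. Using \eqref{eq:ends}, Lemma~\ref{lem:runs} and
Cauchy--Schwarz for the endpoint terms, we obtain
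\[
 \Bigl|\sum_R\langle\phi_R,S\kappa_R\rangle_b\Bigr|
 \lesssim\varepsilon\Lambda p+\mathcal Q_b^{1/2}+\varepsilon
 +p\,(p/\Lambda)^{1/2}+\mathcal V_b,
\]
where
\[
 \mathcal V_b=\sum_{R=([x,x'),\sigma)}
 \norm{\phi_\sigma(x')-\phi_\sigma(x)}_*\,
 |\Ts_{R,b}h_\sigma(x')|_b
\]
and the sum is over all non-root squares. The first and fourth terms equal
$p^{-1/2}$. The average of $\mathcal Q_b^{1/2}$ over $b$ is $O(p^{-1/2})$
by \eqref{eq:global}. By \eqref{eq:slope} and Lemma~\ref{lem:sums},
\[
 \frac1N\sum_b\mathcal V_b
 \lesssim p^{-1/2}\sum_\sigma\ell_\sigma\Var\phi_\sigma
 \lesssim p^{-1/2}.
\]
Average over $b$ and apply Lemma~\ref{lem:represent}.
\end{proof}

\section{The non-isomorphism theorems}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The first assertion is Lemma~\ref{lem:laminate}. Suppose that $U$ and $V$
are given. Apply Lemma~\ref{lem:predual} to $M=\R\times K$ and the set
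$M_0$ of points with dyadic first coordinate, taking the base point in
$M_0$. We obtain $A$ and $B$, with $\norm B\ge1$. The map $g(P)=A\delta_P$
is $1$-Lipschitz.

Let $\mathcal B$ be the basis of $X$ consisting of the $2\cdot6^n$
measures that place one of the two coordinate unit vectors at one point of
$\Omega$. For $\chi\in\mathcal B$, write
\[
 B[\chi]=\sum_is_{\chi i}(\delta_{P'_{\chi i}}-\delta_{P_{\chi i}}),
 \qquad
 \sum_i|s_{\chi i}|\,d(P_{\chi i},P'_{\chi i})\le\norm B,
\]
using points of $M_0$. Choose a lift $\rho_{\chi i}$ of
$g(P'_{\chi i})-g(P_{\chi i})$ of the same norm, and put
$u_{\chi i}=6^{-n}s_{\chi i}S\chi$. Then
\begin{equation}\label{eq:mass}
 \sum_{\chi,i}\norm{u_{\chi i}}_*\,d(P_{\chi i},P'_{\chi i})\le2\norm B.
\end{equation}

The $\lambda$-coordinate of
$\sum_{\chi,i}u_{\chi i}\otimes(\delta_{P'_{\chi i}}-\delta_{P_{\chi i}})$
is $B[\zeta_\lambda]$, where
$\zeta_\lambda=6^{-n}\sum_\chi(S\chi)_\lambda\chi$. The measure
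$\zeta_\lambda$ has mass $6^{-n}se_\lambda$ at each point of
$\lambda_{si}$ and vanishes outside $\lambda$. It has total mass zero and
satisfies \eqref{eq:Z}, so $\zeta_\lambda\in Z$. Thus the first hypothesis
of Proposition~\ref{prop:cycle} holds.

Since $AB=\mathrm{Id}$, the vector $\sum_is_{\chi i}\rho_{\chi i}-\chi$
lies in $Z$, and its norm is at most $2\norm B$. Each point of $\Omega$
has $n$ prefixes in $W$, so $6^{-n}\sum_\chi\langle S\chi,S\chi\rangle=1$.
By \eqref{eq:sobolev},
\[
 \sum_{\chi,i}\langle u_{\chi i},S\rho_{\chi i}\rangle
 =1+O(\varepsilon\norm B).
\]
If $K$ is ultrametric, Proposition~\ref{prop:cycle} and \eqref{eq:mass}
now give $1\lesssim p^{-1/2}\norm B\le3p^{-1/2}\norm U\norm V$.

For the snowflake we use the standard argument with random partitions. Let
$K_0\subset\R^d$ be the finite set of second coordinates that occur, and
choose $J$ with $2^J>\operatorname{diam}K_0$. Translate the dyadic cubes
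of side at most $2^J$ by a vector uniformly distributed in $[0,2^J)^d$.
For distinct $y,y'\in K_0$, put $d'(y,y')=(\sqrt d\,2^j)^\alpha$, where
$2^j$ is the side of the smallest cube containing both points, and
$j=J+1$ if there is none. This is an ultrametric dominating
$|y-y'|^\alpha$. The cubes of side $2^j$ separate $y$ from $y'$ with
probability at most $\sqrt d\,2^{-j}|y-y'|$. Since $\alpha<1$, summing
over $j$ gives $\E\,d'(y,y')\le C_{d,\alpha}|y-y'|^\alpha$. For some
translation, replacing the metric on $K_0$ by $d'$ therefore increases the
sum in \eqref{eq:mass} by a factor of at most $C_{d,\alpha}$. The map $g$
remains $1$-Lipschitz, and Proposition~\ref{prop:cycle} applies as before.

Finally, a complemented copy of $\Lipzero(\R^2)$ in $\Lipzero(\R\times K)$
would, by Lemma~\ref{lem:laminate}, give factorisations with
$\norm U\norm V$ bounded independently of $p$.
\end{proof}

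Both factors of a porous product can be non-porous, because their gaps may
occur at different scales. The next lemma covers this case too.

\begin{lemma}\label{lem:porous}
A porous product $M=M_1\times M_2\subset\R^2$ admits a bi-Lipschitz
embedding into $\R\times K$ for some ultrametric space $K$.
\end{lemma}

\begin{proof}
For $s,t\in M_i$, let $\gamma_i(s,t)$ be the supremum of the lengths of
the open intervals which lie between $s$ and $t$ and miss $M_i$, or zero
if there are none. Then $\gamma_i(s,t)\le|s-t|$, and $\gamma_i$ satisfies
the ultrametric inequality. Put
$\gamma(x,y)=\max_i\gamma_i(x_i,y_i)$ on $M$. Let $K$ be the ultrametric
space obtained by identifying points at $\gamma$-distance zero, and map
$x\in M$ to the pair consisting of $x_1+x_2$ and the class of $x$. This
map is Lipschitz.

Let $a$ and $b$ be the larger and the smaller of $|x_1-y_1|$ and
$|x_2-y_2|$. If $a\ge2b$, the first coordinates of the images differ by at
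least $a/2$. Otherwise the rectangle with opposite corners $x$ and $y$
contains a ball of radius $a/4$. If $c$ is the porosity constant, the
rectangle contains an open square $J_1\times J_2$ of side $ca/4$ which
misses $M$. One of the intervals $J_i$ then misses $M_i$, and so
$\gamma(x,y)\ge ca/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Condition (1) implies (2) by \cite[Theorem~3.7]{Aliaga} and implies (4) by
\cite[Theorem~1]{AliagaFree}. Clearly (2) implies (3). So does (4), by
duality and the isomorphism $\Lipzero(\Z^2)\cong\Lipzero(\R^2)$ from
\cite{CCD}. Suppose that $M$ is porous. It is doubling, so
Lemma~\ref{lem:porous} and the Lee--Naor theorem give a complemented copy
of $\Lipzero(M)$ in $\Lipzero(\R\times K)$, with $K$ ultrametric.
Theorem~\ref{thm:local} then excludes (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
The set $I\times K$ is a porous product. By Theorem~\ref{thm:products},
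$\Lipzero(I\times K)$ contains no complemented copy of $\Lipzero(\R^2)$.
The Lipschitz space of a normed space of dimension at least two does
contain one, because that space admits a bounded projection onto a plane.
In dimension one the Lipschitz space is isomorphic to $\ell_\infty$, and
this is excluded by \cite[Theorem~1]{KK}.
\end{proof}

\section{Further questions}

The proof uses one tree of gaps for all values of the first coordinate.
In a general porous set the gaps may open and close along a curve, and we
have no substitute for the second estimate in \eqref{eq:flux}.

\begin{question}
Does Theorem~\ref{thm:products} hold for every subset of the plane? In
particular, is the Lipschitz space of the Sierpi\'nski carpet
non-isomorphic to $\Lipzero(\R^2)$?
\end{question}

The lower bound in Theorem~\ref{thm:local} is the same for all ultrametric
spaces. It therefore does not compare the spaces in
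Theorem~\ref{thm:third} with one another.

\begin{question}
Does the isomorphism type of $\Lipzero(I\times K)$ depend on the choice of
the porous Cantor set $K\subset\R$? Do planar sets have infinitely many
isomorphism types of Lipschitz spaces?
\end{question}

\section*{Use of artificial intelligence}

This paper, including its proofs, was produced by an AI system, with
\cite{KK} as the starting point. It has not been refereed.

\end{document}
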